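\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Xn}{X_n^\sim}

\title[Closedness of convex sets in Banach lattices]{A short proof of the Tantrawan--Leung theorem on closedness of convex sets in Banach lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a monotonically complete Banach lattice with the order subsequence splitting property ($OSSP$) and a strictly positive order continuous functional. Tantrawan and Leung proved that all order closed convex sets in $X$ are $\sigma(X,\Xn)$-closed exactly when $X$ or $X^*$ is order continuous, and they gave two further equivalent conditions. We give a short proof of the full theorem from textbook facts. Both of its non-closedness assertions come from one convex set, built from a decreasing sequence in $X$ and a decreasing sequence in $X^*$. The construction needs no disjoint or biorthogonal systems, and it shows that the condition on $X$ and $X^*$ is necessary in every $\sigma$-Dedekind complete Banach lattice. We also show that the theorem is false without $OSSP$.
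\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivations}
For a convex risk measure on a Banach lattice $X$, the Fatou property says that its sublevel sets are order closed. A dual representation over the order continuous dual $\Xn$ requires these sets to be $\sigma(X,\Xn)$-closed. This leads to the following problem (see \cite[p.~3585]{Ow} and \cite[Problem 1.2]{TL}).

\begin{problem}\label{problem}
In which Banach lattices $X$ are all order closed convex sets $\sigma(X,\Xn)$-closed?
\end{problem}

Delbaen's representation theorem \cite{De} treats $L^\infty$, and Delbaen and Owari \cite{DO} treated the duals of $\Delta_2$-Orlicz spaces. Gao, Leung and Xanthos \cite{GLX} settled the problem for Orlicz spaces over a nonatomic probability space. Tantrawan and Leung \cite[Theorem 2.23]{TL} then settled it for monotonically complete Banach lattices with $OSSP$ and a strictly positive order continuous functional. Their theorem, which is Theorem \ref{main} below, also relates the problem to the Krein--\v Smulian property and to the disjoint order continuity property ($DOCP$). Our aim is to give a simpler proof of it.

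Most of the work in \cite{TL} goes into necessity, which takes two separate arguments. The first places a biorthogonal system of disjoint vectors in $X\times\Xn$, uses it to map $X$ into $\ell^\infty\oplus\mathbb R\oplus\ell^1$, and pulls back a convex cone from \cite[Lemma 3.6]{GLX}. Closedness is then checked by passing to convex combinations and extracting several subsequences (\cite[Lemmas 2.2 and 2.3]{TL}). The second derives $DOCP$ from a study of disjoint sequences equivalent to the $\ell^1$ basis (\cite[2.10--2.13 and 2.17]{TL}).

We replace both arguments by Lemma \ref{construction}. It keeps one idea of \cite[Lemma 3.6]{GLX}, namely adding large multiples of an order null sequence to small multiples of a bounded sequence. Such iterated limits go back to von Neumann's example of a weak sequential closure in $\ell^2$ that is not weakly sequentially closed. What is new is that the two sequences need no disjointness and no relation to each other, provided that the convex set is defined by domination in $X$ itself. Closedness then follows from the single estimate \eqref{tail}. This estimate also holds for functionals that are not order continuous, which makes the second argument unnecessary. For sufficiency we follow the plan of \cite[Proposition 2.21]{TL} and \cite[Theorem 3.4]{GLX}, but a short direct lemma takes the place of the uo-dual and of the extension theorem used in \cite{TL}.

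Section 2 contains the whole proof. Section 3, which is not needed for it, gives an example showing that $OSSP$ cannot be omitted.

\subsection{Basic definitions and facts}
Our terminology is that of \cite{AB,MN,TL}. Let $X$ be a Banach lattice. We write $f_\alpha\xrightarrow{o}f$ if there is a net $h_\gamma\downarrow0$ such that, for each $\gamma$, eventually $|f_\alpha-f|\le h_\gamma$. We write $f_\alpha\xrightarrow{uo}0$ if $|f_\alpha|\wedge h\xrightarrow{o}0$ for each $h\in X_+$. In particular, an order bounded uo-null net is order null. A set is \emph{order closed} if it contains the order limits of its nets. The space of order continuous linear functionals on $X$ is denoted by $\Xn$, and throughout the paper $\sigma$ stands for the topology $\sigma(X,\Xn)$.

The set $X_a$ consists of those $x\in X$ for which every order null net in $[-|x|,|x|]$ is norm null, and $X$ is \emph{order continuous} if $X_a=X$. It is \emph{monotonically complete} if all its norm bounded increasing nets have suprema. A functional $e$ is \emph{strictly positive} if $e(f)>0$ whenever $f>0$. Put
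\[
\mathcal B=\{f\in X: g(|f|)\le1\text{ for all }g\in(\Xn)_+\text{ with }\|g\|\le1\}.
\]

\begin{definition}[\cite{TL}]
\leavevmode
\begin{enumerate}[$(a)$]
\item $X$ has \emph{property $P1$} if its order closed convex subsets are $\sigma$-closed.
\item $X$ has $DOCP$ if all norm bounded, disjoint, $\sigma$-null sequences in $X_+$ are weakly null.
\item $X$ has $OSSP$ if each norm bounded uo-null sequence in $X_+$ has a subsequence of the form $\{x_n+y_n+z_n\}$, where $x_n,y_n,z_n\ge0$, $\{x_n\}\subseteq X_a$, $\{y_n\}$ is disjoint and $\{z_n\}$ is order bounded.
\item $\sigma$ has the \emph{Krein--\v Smulian property} if a convex set $C$ is $\sigma$-closed as soon as all the sets $C\cap k\mathcal B$, $k\in\mathbb N$, are $\sigma$-closed.
\end{enumerate}
\end{definition}

We use the Hahn--Banach theorem, Mazur's theorem (norm closed convex sets are weakly closed), and the Krein--\v Smulian theorem (a convex set in a dual Banach space is weak$^*$ closed if it meets each closed ball about $0$ in a weak$^*$ closed set). From Banach lattice theory we need the following standard facts.

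\begin{enumerate}[(F1)]
\item $X^*$ is Dedekind complete and $\Xn$ is a band in $X^*$. If $g_n\downarrow0$ in $X^*$, then $g_n(f)\to0$ for all $f\in X$. For $\varphi,\psi\in X^*$ and $x\in X_+$,
\[
(\varphi\wedge\psi)(x)=\inf\{\varphi(v)+\psi(x-v):0\le v\le x\}.
\]
See \cite[Theorems 1.18 and 1.57]{AB}.
\item If $X$ is order continuous, then $\Xn=X^*$ and order bounded increasing sequences in $X$ converge in norm. If $X$ is $\sigma$-Dedekind complete and not order continuous, it contains a sequence $u_j\downarrow0$ with $\inf_j\|u_j\|>0$. See \cite[Theorem 2.4.2]{MN}.
\item If $X$ is monotonically complete and $\Xn$ separates its points, then $X$ is Dedekind complete and evaluation is a lattice and topological isomorphism of $X$ onto $(\Xn)_n^\sim$. See \cite[2.4.19 and 2.4.22]{MN}. This map takes $\mathcal B$ onto the closed unit ball. Hence $\mathcal B$ is a convex, norm bounded, $\sigma$-closed norm neighborhood of $0$.
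\end{enumerate}

In a $\sigma$-Dedekind complete lattice, each vector generates a projection band. The cone $X_+$ is always order closed, and it is $\sigma$-closed if $X$ is $\sigma$-Dedekind complete and $\Xn$ separates points. Indeed, if $f\notin X_+$, take $g\in(\Xn)_+$ with $g(f^-)>0$, and let $P$ be the projection onto the band generated by $f^-$. Then $g\circ P\in(\Xn)_+$ and $(g\circ P)(f)<0$.

\section{Order closed convex sets and the topology $\sigma(X,\Xn)$}

We start with the construction. Suppose that $X$ is $\sigma$-Dedekind complete and that neither $X$ nor $X^*$ is order continuous. By (F2) and rescaling, there are sequences
\[
u_j\downarrow0\ \text{in }X,\qquad g_j\downarrow0\ \text{in }X^*,\qquad\text{with }\|u_j\|\ge1\text{ and }\|g_j\|>1.
\]
Choose $w_j\in X_+$ with $\|w_j\|\le1$ and $g_j(w_j)\ge1$, and put
\[
p_{ij}=i\,u_j+\frac1i\,w_j\qquad(i,j\ge1).
\]
A \emph{weight} for $f\in X$ is a family $a=\{a_{ij}\}$ of nonnegative numbers such that $\sum_{i,j}a_{ij}=1$ and
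\begin{equation}\label{weight}
\sum_{i,j\le N}a_{ij}\,p_{ij}\le f\qquad\text{for all }N.
\end{equation}

\begin{lemma}\label{construction}
The set $C$ of all $f\in X$ that have a weight is convex and order closed, but not $\sigma$-closed. If $\{g_j\}\subseteq\Xn$ and $\Xn$ separates points of $X$, then $C$ also contains the $\sigma$-limits of its norm bounded nets.
\end{lemma}

\begin{proof}
Clearly $C$ is a convex subset of $X_+$ that contains every $p_{ij}$. Since all $p_{ij}>0$, we have $0\notin C$. For $g\in(\Xn)_+$,
\[
0\le g(p_{ij})\le i\,g(u_j)+\|g\|/i,
\]
and the right side is as small as we wish if we choose first $i$ and then $j$ large. Any finitely many members of $\Xn$ are dominated in modulus by one such $g$. So $0$ is in the $\sigma$-closure of $C$, and $C$ is not $\sigma$-closed.

Let $a$ be a weight for $f$. Because $\{u_j\}$ decreases, \eqref{weight} gives $f\ge\big(\sum_{i,j\le N}i\,a_{ij}\big)u_N$. Because $\{g_j\}$ decreases, $g_n(p_{ij})\ge g_j(w_j)/i\ge1/i$ for $j\ge n$. Taking norms in the first inequality and applying $g_n$ to \eqref{weight}, we get
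\[
\sum_{i,j}i\,a_{ij}\le\|f\|\qquad\text{and}\qquad\sum_i\sum_{j\ge n}\frac{a_{ij}}i\le g_n(f).
\]
Thus $a$ has mass at most $\|f\|/m$ on $\{i>m\}$, and at most $m\,g_n(f)$ on $\{i\le m,\ j>n\}$. Hence
\begin{equation}\label{tail}
\sum_{i\le m,\ j\le n}a_{ij}\ \ge\ 1-\frac{\|f\|}m-m\,g_n(f)\qquad\text{for all }m,n.
\end{equation}

We prove the two closedness assertions together. Let $\{f_\alpha\}$ be a net in $C$. If $f_\alpha\xrightarrow{o}f$, pass to a tail and choose $h$ with $0\le f_\alpha\le h$. If instead $\{f_\alpha\}$ is norm bounded and $\sigma$-converges to $f$, under the additional hypotheses, put $h=f$. In both cases
\[
M:=\sup_\alpha\|f_\alpha\|<\infty\qquad\text{and}\qquad\limsup_\alpha g_n(f_\alpha)\le g_n(h)\quad\text{for all }n.
\]
Let $a^\alpha$ be a weight for $f_\alpha$. By compactness of $[0,1]^{\mathbb N\times\mathbb N}$, a subnet of $\{a^\alpha\}$ converges coordinatewise to some $a\ge0$, and $\sum_{i,j}a_{ij}\le1$. The sums in \eqref{weight} are finite and $X_+$ is closed for the convergence in question, so \eqref{weight} holds for $a$ and $f$. Passing to the limit in \eqref{tail} gives
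\[
\sum_{i,j}a_{ij}\ge1-\frac Mm-m\,g_n(h).
\]
Letting $n\to\infty$ and then $m\to\infty$, we obtain $\sum_{i,j}a_{ij}=1$. So $a$ is a weight for $f$, and $f\in C$.
\end{proof}

In particular, if a $\sigma$-Dedekind complete Banach lattice $X$ has property $P1$, then $X$ or $X^*$ is order continuous. The corresponding deduction from \cite[2.4, 2.16 and 2.17]{TL} also needs Dedekind completeness, the weak Fatou property and a separating order continuous dual. The second assertion of the lemma gives \cite[Theorem 2.5]{TL}.

\begin{theorem}\label{KS}
Let $X$ be monotonically complete, and let $\Xn$ separate its points. The topology $\sigma$ has the Krein--\v Smulian property exactly when $X$ or $\Xn$ is order continuous.
\end{theorem}

\begin{proof}
If neither space is order continuous, then (F2), applied to $\Xn$, lets us take $\{g_j\}\subseteq\Xn$ in the construction. By Lemma \ref{construction} and (F3), each $C\cap k\mathcal B$ is $\sigma$-closed, while $C$ is not.

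The converse is classical. If $X$ is order continuous, then $\sigma$ is the weak topology. A convex set whose intersections with all $k\mathcal B$ are $\sigma$-closed is norm closed, so Mazur's theorem applies. If $\Xn$ is order continuous, then (F2) and (F3) identify $X$ with $(\Xn)^*$, $\sigma$ with the weak$^*$ topology, and $\mathcal B$ with the dual unit ball. So the Krein--\v Smulian theorem applies.
\end{proof}

We turn to sufficiency. The statements in the next lemma are essentially known (\cite[Theorems 2.3 and 4.1]{GLX1}, \cite[Lemma 2.18]{TL}). We prove them directly, using for $(b)$ the usual argument that disjoint order continuous functionals have disjoint carriers (cf.\ \cite[Theorem 1.67]{AB}).

\begin{lemma}\label{null}
Let $X$ be $\sigma$-Dedekind complete, let $e\in\Xn$ be strictly positive, and let $\{f_n\}\subseteq X_+$ satisfy $e(f_n)\le2^{-n}$.
\begin{enumerate}[$(a)$]
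\item $f_n\xrightarrow{uo}0$.
\item If $\Xn$ is order continuous and $\{f_n\}$ is norm bounded, then $\{f_n\}$ is $\sigma$-null. If moreover $\{f_n\}\subseteq X_a$, then $\{f_n\}$ is weakly null.
\end{enumerate}
\end{lemma}

\begin{proof}
$(a)$ For $h\in X_+$, put $h_m=\sup_{n\ge m}(f_n\wedge h)$. Order continuity of $e$ gives $e(h_m)\le\sum_{n\ge m}2^{-n}$, so $h_m\downarrow0$ by strict positivity.

$(b)$ Let $\varphi\in X^*_+$, and let $\varphi_0=\sup_m(\varphi\wedge me)$ be its component in the band generated by $e$. This band lies in the order continuous lattice $\Xn$, so $\varphi\wedge me\to\varphi_0$ in norm. Since
\[
0\le\varphi_0(f_n)\le m\,e(f_n)+\|\varphi_0-\varphi\wedge me\|\,\|f_n\|\qquad\text{for all }m,
\]
we get $\varphi_0(f_n)\to0$. It remains to show that $\psi=\varphi-\varphi_0$ vanishes at $x\in X_+$ whenever $\varphi\in\Xn$ or $x\in X_a$. As $e\wedge\psi=0$, (F1) provides $v_k\in[0,x]$ with $e(v_k)+\psi(x-v_k)\le2^{-k}$. By $(a)$, $v_k\xrightarrow{o}0$, so $\psi(v_k)\to0$ in either case. Hence $\psi(x)=0$.
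\end{proof}

\begin{proposition}\label{bounded}
Let $X$ be $\sigma$-Dedekind complete with $OSSP$ and $DOCP$, and let $\Xn$ be order continuous with a strictly positive element $e$. If $D\subseteq X$ is convex and norm bounded, then each point of its $\sigma$-closure is the order limit of a sequence in $D$.
\end{proposition}

\begin{proof}
After a translation, the point is $0$. A linear functional that is bounded for the norm $f\mapsto e(|f|)$ belongs to $\Xn$, so it cannot strictly separate $0$ from $D$. By the Hahn--Banach theorem, there are $f_n\in D$ with $e(|f_n|)\le2^{-n}$. By Lemma \ref{null}$(a)$ and $OSSP$, we may pass to a subsequence and write
\[
|f_n|=x_n+y_n+z_n,
\]
where $0\le x_n\in X_a$, $\{y_n\}$ is positive and disjoint, and $0\le z_n\le z$ for some $z\in X$. By Lemma \ref{null}$(b)$, $\{x_n\}$ is weakly null and $\{y_n\}$ is $\sigma$-null. By $DOCP$, $\{y_n\}$ is weakly null as well.

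For each $m$, Mazur's theorem gives a convex combination $s_m$ of $\{x_n+y_n:n\ge m\}$ with $\|s_m\|\le2^{-m}$. Let $d_m\in D$ be the same combination of the $f_n$. Then
\[
|d_m|\le z+\sum_{k=1}^\infty s_k\qquad\text{and}\qquad e(|d_m|)\le2^{-m}.
\]
So $\{d_m\}$ is order bounded and, by Lemma \ref{null}$(a)$, uo-null. Hence $d_m\xrightarrow{o}0$.
\end{proof}

We can now prove the theorem of Tantrawan and Leung.

\begin{theorem}[{\cite[Theorem 2.23]{TL}}]\label{main}
Let $X$ be a monotonically complete Banach lattice with $OSSP$ that admits a strictly positive order continuous functional. The following conditions are equivalent:
\begin{enumerate}[$(1)$]
\item Property $P1$ holds in $X$.
\item $X$ has $DOCP$, and $X$ or $\Xn$ is order continuous.
\item $X$ has $DOCP$, and the Krein--\v Smulian property holds for $\sigma(X,\Xn)$.
\item $X$ or $X^*$ is order continuous.
\end{enumerate}
\end{theorem}

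\begin{proof}
Let $e\in\Xn$ be strictly positive. If $f\ne0$, then $e\circ P\in\Xn$ is nonzero at $f$, where $P$ is the band projection generated by a nonzero one of $f^+,f^-$; these projections exist because a monotonically complete lattice is Dedekind complete. So $\Xn$ separates points, and $(2)\iff(3)$ is Theorem \ref{KS}. Lemma \ref{construction} gives $(1)\implies(4)$.

$(4)\implies(2)$. If $X$ is order continuous, then $\sigma$ is the weak topology and $DOCP$ is trivial. If $X^*$ is order continuous, then so is its band $\Xn$. Let $\{f_n\}$ be a norm bounded disjoint sequence in $X_+$, let $P_n$ be the band projection generated by $f_n$, and let $\varphi\in X^*_+$. The partial sums of $\sum_n\varphi\circ P_n$ increase and are dominated by $\varphi$, so they converge in norm. Therefore $\varphi(f_n)=(\varphi\circ P_n)(f_n)\to0$, and $X$ has $DOCP$.

$(2)\implies(1)$. Let $C$ be convex and order closed. Then $C$ is norm closed, because $\|f_n-f\|\le4^{-n}$ implies $|f_n-f|\le2^{-n}\sum_k2^k|f_k-f|$. If $X$ is order continuous, Mazur's theorem shows that $C$ is $\sigma$-closed. If $\Xn$ is order continuous, then the $\sigma$-closure of $C\cap k\mathcal B$ lies in $C$ by Proposition \ref{bounded}, and in $k\mathcal B$ by (F3). So each $C\cap k\mathcal B$ is $\sigma$-closed, and $C$ is $\sigma$-closed by Theorem \ref{KS}.
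\end{proof}

\section{An example}

The only implication above that used $OSSP$ is $(2)\implies(1)$. We show that it fails without this hypothesis. The compactness argument is modeled on \cite[Proposition 2.10]{TL}.

\begin{proposition}
The space $\ell^\infty(\ell^2)$ is monotonically complete, admits a strictly positive order continuous functional, and satisfies conditions $(2)$--$(4)$ of Theorem \ref{main}. It does not have property $P1$.
\end{proposition}

\begin{proof}
Let $S$ be the countable set of nonempty finite subsets of $\mathbb N$. We realize the space as $X=\ell^\infty(S;\ell^2)$, with the coordinatewise order and the norm $\|f\|=\sup_s\|f(s)\|_2$. It is monotonically complete, and $\Xn=\ell^1(S;\ell^2)$ is order continuous and has strictly positive elements. A sum of $r$ disjoint vectors from the unit ball of $X$ has norm at most $\sqrt r$. So all norm bounded disjoint sequences in $X$ are weakly null. This gives $DOCP$, and it is equivalent to order continuity of $X^*$ (\cite[Theorem 2.4.14]{MN}). Thus $(2)$ and $(4)$ hold, and $(3)$ follows from Theorem \ref{KS}.

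Let $\{\delta_k\}$ be the unit vector basis of $\ell^2$. For $s=\{s_1<\dots<s_r\}$, put $s_0=0$ and
\[
f_n(s)=\begin{cases}\delta_k&\text{if }s_{k-1}<n\le s_k\text{ with }1\le k\le r,\\ 0&\text{if }n>s_r.\end{cases}
\]
Then $\|f_n\|=1$, and $\{f_n\}$ is $\sigma$-null by dominated convergence. Define $T:\ell^1\to X$ by $Ta=\sum_na_nf_n$, and let $\Delta=\{a\in\ell^1_+:\sum_na_n=1\}$. The convex set $T(\Delta)$ contains every $f_n$ but not $0$, so it is not $\sigma$-closed.

To see that it is order closed, let $a^\alpha\in\Delta$ and $Ta^\alpha\xrightarrow{o}f$. Passing to a tail, we may assume that $Ta^\alpha\le h$ for all $\alpha$. We claim that $\sup_\alpha\sum_{n>N}a_n^\alpha\to0$ as $N\to\infty$. If not, there is $\varepsilon>0$ such that, for every $r$, we can successively choose $0=s_0<s_1<\dots<s_r$ and $\alpha_1,\dots,\alpha_r$ with
\[
\sum_{s_{k-1}<n\le s_k}a_n^{\alpha_k}>\varepsilon\qquad(1\le k\le r).
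\]
For $s=\{s_1,\dots,s_r\}$, the left side is the $k$-th coordinate of $(Ta^{\alpha_k})(s)$. Hence $\|h\|\ge\varepsilon\sqrt r$ for every $r$, which is impossible. By the claim, $\{a^\alpha\}$ is relatively compact in $\ell^1$, so a subnet converges in norm to some $a\in\Delta$. Comparing coordinates gives $f=Ta\in T(\Delta)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AB}
Aliprantis, C.D., Burkinshaw, O.: Positive Operators. Springer, Dordrecht (2006)

\bibitem{De}
Delbaen, F.: Coherent risk measures on general probability spaces. In: Advances in Finance and Stochastics, pp.~1--37. Springer, Berlin (2002)

\bibitem{DO}
Delbaen, F., Owari, K.: Convex functions on dual Orlicz spaces. {\tt arXiv:1611.06218}

\bibitem{GLX}
Gao, N., Leung, D.H., Xanthos, F.: Closedness of convex sets in Orlicz spaces with applications to dual representation of risk measures. {\tt arXiv:1610.08806}

\bibitem{GLX1}
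Gao, N., Leung, D.H., Xanthos, F.: Duality for unbounded order convergence and applications. Positivity 22, 711--725 (2018)

\bibitem{MN}
Meyer-Nieberg, P.: Banach Lattices. Springer, Berlin (1991)

\bibitem{Ow}
Owari, K.: Maximum Lebesgue extension of monotone convex functions. J. Funct. Anal. 266, 3572--3611 (2014)

\bibitem{TL}
Tantrawan, M., Leung, D.H.: On closedness of convex sets in Banach lattices. {\tt arXiv:1808.06747} (2018)

\end{thebibliography}
\end{document}
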